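\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Twisted arcs, annuli and $R$-equivalence over $\mathbb C((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene asked whether all rational points of a smooth projective rationally connected variety over $\bC((t))$ are $R$-equivalent. We prove that they are if the variety is geometrically rational, or only geometrically retract rational, in every dimension and with no assumption on its reduction. The same holds if it is geometrically stably birational to the quotient of an affine space by a finite linear group. The main geometric step holds for all rationally connected fibrations: the fixed points of a finite cyclic group in a degenerate fiber are joined by chains of invariant rational curves.
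\end{abstract}

\maketitle

\section{Introduction}

In \cite{manin}, Manin calls two rational points of a projective variety \emph{$R$-equivalent} if they are joined by a chain of maps from $\bP^1$ defined over the ground field. For a smooth projective rationally connected variety over a local field, Koll\'ar \cite{k99} proves that the number of classes is finite. Over $K=\bC((t))$ such a variety always has a rational point, as a consequence of the theorem of Graber, Harris and Starr \cite{ghs}. Colliot-Th\'el\`ene \cite[\S 10]{ct} asks whether it has only one class.

The answer is known to be affirmative for varieties with good reduction (Koll\'ar \cite{k04}) and for smooth complete intersections in $\bP^n$ of degrees $d_i$ with $\sum d_i^2\le n$ (Pirutka \cite{pir}). The equivariant rational curves of Tian and Zong \cite{tz} apply to varieties which acquire good reduction, equivariantly, over a finite extension. For surfaces, see Tian \cite{t15}, \cite{t20}; we claim nothing new in dimension two. The paper \cite{t20} also proves the weaker statement $CH_0(X)\simeq\bZ$ for every smooth projective rationally connected $X$ over $K$.

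In this paper we answer the question for all varieties which are rational over $\overline K$, in any dimension. More precisely, let $X$ be a smooth projective variety over $K$ such that $X_{\overline K}$ is retract rational, or is stably birational to $\bA^N/H$ for a finite linear group $H$. We prove that $X(K)/R$ consists of one element (Corollary \ref{final}). Nothing is assumed about the reduction of $X$, or about its unirationality over $K$. We do not settle the question for an arbitrary rationally connected variety. The stronger hypothesis enters at one place only, Proposition \ref{fill}.

We regard a $K$-point as an arc which is equivariant for a finite cyclic group, as Denef and Loeser do for quotient singularities \cite{dl}. Its center is a fixed point on a degenerate fiber. We show that any two such fixed points are joined by invariant rational curves. For a smooth fiber this is the theorem of Tian and Zong. To treat a degenerate fiber we follow its components through a minimal model program, in the manner of de Fernex, Koll\'ar and Xu \cite{dkx}. An invariant rational curve thickens to an analytic annulus with holes. After a monomial substitution, each hole is a disc over a large extension of the ground field, over which $X$ is retract rational, and then the hole can be filled. The filling is a non-archimedean form of the gluing arguments of Oka theory (compare \cite{bw}). Gluing along circles of irrational radius is used by Mehmeti in \cite{meh}.

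The second section collects the facts on annuli and on rational points that we need. The third section proves the theorem on fixed points. The fourth section shows how to fill the holes of an analytic curve. The fifth section proves the main theorem, first over a field with dense value group and then over $K$.

Throughout, $K=\bC((t))$ and $K_m=\bC((t^{1/m}))$, and valuations are normalized by $v(t)=1$. Varieties are geometrically integral and quasi-projective. Analytic spaces are those of Berkovich \cite{b90}, \cite{b93}, and we use the same symbol for a variety and for its analytification.

\section{Annuli, centers and rational points}

\begin{say}\label{line}
Let $E\supset K$ be a field which is complete for a real valuation $v$ and has residue field $\bC$. Let $\Gamma$ be its value group and $\Gamma_\bQ=\bQ\Gamma$. Let $z$ be the coordinate of $\bP^1_E$. For $\rho\in\bR$, let $\eta_\rho\in\bP^1_E$ be the point given by $\sum a_iz^i\mapsto\min_i(v(a_i)+i\rho)$, and let $\cH(\eta_\rho)$ be its completed residue field. We call the path
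\[
\Sigma=\{0\}\cup\{\eta_\rho\mid\rho\in\bR\}\cup\{\infty\}
\]
the \emph{axis}. We use the following standard facts (\cite[Ch.~4]{b90}, \cite[\S 2]{b93}).
\begin{enumerate}
\item The local ring $\cO_\eta$ at $\eta=\eta_\rho$ is a henselian valued field, dense in $\cH(\eta)$. Hence $Z(\cO_\eta)$ is dense in $Z(\cH(\eta))$ for a smooth variety $Z$ over $\cO_\eta$. An $\cO_\eta$-point of an $E$-variety is a germ at $\eta$ of an analytic map to that variety.
\item If $\rho\notin\Gamma_\bQ$, then $\{\eta_\rho\}=\{v(z)=\rho\}$ is an affinoid domain with ring $\cH(\eta_\rho)$. The Laurent polynomials are dense in this field, and its residue field is $\bC$. If $\rho\in\Gamma_\bQ$ has order $e$ modulo $\Gamma$, then the residue field of $\cH(\eta_\rho)$ is $\bC(w)$. Here $w$ is the class of $z^e/c$, for some $c\in E$ with $v(c)=e\rho$.
\item The connected components of $\bP^1_E\setminus\Sigma$ are the sets $\{v(z^e/c-1)>0\}$, with $\rho,e,c$ as in (2). Such a set is an open unit disc over $E(c^{1/e})$ with coordinate $z'=z^e/c-1$. Indeed, the function $z(1+z')^{-1/e}$ is an $e$-th root of $c$.
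\end{enumerate}
\end{say}

Let $\cZ$ be a separated scheme of finite type over the valuation ring of $E$. If a point of $\cZ$ with values in a valued field extends to the valuation ring, we call its reduction the \emph{center} of the point.

\begin{lem}\label{center}
Let $g$ be an analytic map from a neighborhood of $\eta=\eta_\rho$ to $\cZ_E$, and assume that $g(\eta)$ has a center.
\begin{enumerate}
\item[(i)] If $\rho\notin\Gamma_\bQ$, then the images of all points near $\eta$ have this same center.
\item[(ii)] Let $\rho\in\Gamma_\bQ$, and assume that the center $\Spec\bC(w)\to\cZ$ extends to $c:\bP^1_\bC\to\cZ$. Then, for small $\epsilon>0$, the images of the points with $\rho<v(z)<\rho+\epsilon$ have center $c(0)$, and the images of the points with $\rho-\epsilon<v(z)<\rho$ have center $c(\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (ii), take an affine neighborhood of $c(0)$ and algebra generators $h_i$ of its ring which vanish at $c(0)$. Then $h_i\circ g\in\cO_\eta$ has non-negative value, and its class in $\bC(w)$ vanishes at $w=0$. Approximating it by a rational function, we see that it has positive value on $\rho<v(z)<\rho+\epsilon$. This gives the assertion for $c(0)$, and $c(\infty)$ is symmetric. In (i), generators vanishing at the center have positive value at $\eta$, hence near $\eta$.
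\end{proof}

\begin{lem}\label{snc}
Let $k\subset\kappa$ be fields of characteristic zero. Let $\cX$ be a regular integral scheme, flat and of finite type over $k[[t]]$, whose special fiber $\cX_0$ has simple normal crossing support. Let $x\in\cX_0(\kappa)$. At the image of $x$ write
\[
t=\theta\prod_{i\in I}y_i^{m_i},
\]
where $\theta$ is a unit and the $y_i$ are part of a regular system of parameters. Put $m=\gcd(m_i)$ and $N=\sum m_i$.
\begin{enumerate}
\item[(i)] Assume $\theta(x)=w\varphi^m$ with $w,\varphi\in\kappa^*$. Then $x$ is the reduction of a morphism $\Spec\kappa[[z]]\to\cX$ lying over the continuous map $k[[t]]\to\kappa[[z]]$, $t\mapsto wz^N$.
\item[(ii)] Let $m$ divide $b$, let $\tau^b=t$, and let $\cY$ be a normal integral scheme birational over $\cX\otimes k[[\tau]]$. Then $h=\tau^{b/m}/\prod y_i^{m_i/m}$ satisfies $h^m=\theta$ and is a unit at every point of $\cY$ over the image of $x$.
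\end{enumerate}
\end{lem}

\begin{proof}
(i). Choose a coefficient field containing $k$ in the completed local ring, and integers $e_i$ with $\sum e_im_i=m$. Define a local homomorphism to $\kappa[[\pi]]$ as follows: it is $x$ on the coefficient field, it sends $y_i$ to $\varphi^{-e_i}\pi$ for $i\in I$, and it sends the other parameters to $0$. Then $t$ is sent to $w\pi^Nu$ with $u\equiv1\pmod\pi$. Put $z=\pi u^{1/N}$.

(ii). The equality is clear, and the rest follows from normality.
\end{proof}

Part (iii) of the next proposition is a case of a theorem of Kartas \cite{kar}. We include a proof.

\begin{prop}\label{points}
\begin{enumerate}
\item[(i)] A projective rationally connected variety over $\bC(w)$ or over $K_m$ has a rational point.
\item[(ii)] Let $Y\to S$ be a projective morphism of varieties over $\bC(w)$ with rationally connected general fiber, and let $S$ be smooth. Then every rational point of $S$ lifts to $Y$.
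\item[(iii)] A smooth projective rationally connected variety over $\bC(w)((\pi))$ has a point over $\bC(w)((\pi^{1/N}))$ for some $N$.
\item[(iv)] Let $F$ be a henselian valued field with residue field $\bC$ and value group $\bZ+\bQ\rho$, where $\rho$ is an irrational number. Then a smooth projective rationally connected variety over $F$ has a rational point.
\end{enumerate}
\end{prop}

\begin{proof}
(i) is \cite{ghs} and \cite[Th\'eor\`eme 7.5]{ct}.

(ii). Restrict the family to a general smooth curve through the given point. By Hogadi and Xu \cite{hx}, a degeneration of rationally connected varieties over a field of characteristic zero contains a geometrically irreducible rationally connected subvariety defined over that field. Apply (i) to this subvariety.

(iii). Take a regular projective model $\cX$ as in Lemma \ref{snc}, with $k=\kappa=\bC(w)$ and with $\pi$ in place of $t$. Let $b$ be a common multiple of the multiplicities of $\cX_0$, and let $\cY$ be the normalization of $\cX\otimes k[[\tau]]$. By N\'eron desingularization, $\cY$ is the pull-back of a flat projective family over a smooth $k$-variety. So the special fiber of $\cY$ has a $k$-point by (ii). By Lemma \ref{snc} (ii), its image in $\cX_0$ satisfies the assumption of Lemma \ref{snc} (i), with $1$ in place of $w$.

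(iv). In characteristic zero, the smooth rationally connected varieties form an open subscheme of each Hilbert scheme. So the property in question is expressed by first order sentences. By (i) it holds for $\bigcup_jK_{p^j}$ for every prime $p$, hence for a non-principal ultraproduct $F'$ of these fields. The value groups of $F$ and $F'$ are regularly dense, and both satisfy $[\Gamma:q\Gamma]=q$ for every prime $q$. They are therefore elementarily equivalent \cite{rz}. Both residue fields are algebraically closed of characteristic zero. By the Ax--Kochen--Ershov theorem, $F$ and $F'$ are elementarily equivalent.
\end{proof}

\section{Links between the fixed points of a cyclic group}

In this section $G=\mu_b$ is a cyclic group, acting on $K_b$ by multiplication on $\tau=t^{1/b}$. A $G$-variety is a variety over $\bC$ with an action of $G$.

\begin{defn}
A \emph{link} in a $G$-variety $Y$ is an equivariant morphism $c:\bP^1\to Y$, where $G$ acts on the coordinate $\xi$ of $\bP^1$ as it acts on $\tau$. Its \emph{ends} are the fixed points $c(0)$ and $c(\infty)$. Two fixed points are \emph{linked} in a closed subset $Z\subset Y$ if they are equivalent for the equivalence relation generated by ``being the ends of a link in $Z$''.

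A \emph{$G$-fibration} is a projective surjective equivariant morphism $f:Y\to S$ of smooth $G$-varieties with rationally connected general fiber. We say that $f$ is \emph{linked} if, for every $s\in S^G$, any two fixed points of the fiber $Y_s$ are linked in $Y_s$.
\end{defn}

The theorem of Tian and Zong \cite{tz} says that any two fixed points of a smooth projective rationally connected $G$-variety are the ends of a link. Our aim is to prove that every $G$-fibration is linked.

\begin{lem}\label{lift}
Let $f:Y\to S$ be a $G$-fibration. Every link in $S$ lifts to a link in $Y$. In particular, there is a fixed point of $Y$ over every fixed point of $S$.
\end{lem}

\begin{proof}
Put $w=\xi^b$. The equivariant rational maps $\bP^1\dashrightarrow S$ are the rational points of the smooth $\bC(w)$-variety $(S\times\Spec\bC(\xi))/G$, and likewise for $Y$. By Proposition \ref{points} (ii), a link in $S$ has an equivariant rational lifting. This is a morphism because $f$ is proper. For the last assertion, lift a constant link.
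\end{proof}

\begin{lem}\label{curve}
Assume that every $G$-fibration of relative dimension less than $r$ is linked. Then every $G$-fibration $f:Y\to T$ of relative dimension $r$ over a curve is linked.
\end{lem}

\begin{proof}
If $r=0$ then $f$ is an isomorphism, so let $r\ge1$. Fix $0\in T^G$. We may shrink $T$ around $0$. By Lemma \ref{lift} we may also replace $Y$ by any smooth equivariant modification. Thus we assume that $D=(Y_0)_{\rm red}$ is a simple normal crossing divisor, and that distinct components of $D$ in one $G$-orbit are disjoint. Then every component through a fixed point is $G$-stable.

Run a $G$-equivariant $(K_Y+D)$-minimal model program over $T$ with scaling (\cite{bchm}, \cite{pro}). The pair $(Y,D-\epsilon Y_0)$ is klt, and its log canonical divisor is numerically equivalent to $K_Y+D$ over $T$. It is not pseudo-effective over $T$. So the program ends with a $G$-Mori fiber space:
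\[
Y=Y^{(0)}\dashrightarrow\cdots\dashrightarrow Y^{(l)}\longrightarrow B\longrightarrow T .
\]
Each pair $(Y^{(k)},D^{(k)})$ is dlt. Its strata are normal, and $Y^{(k)}\dashrightarrow Y$ is an isomorphism at the generic point of each stratum (see \cite[Theorem 4.16]{k13}, \cite{dkx}). In particular, conjugate components of $D^{(k)}$ are disjoint.

{\bf Case 1.} $\dim B>1$.

Take an equivariant resolution $B'$ of $B$, and replace $Y$ by a modification which maps to $B'$. Then $Y\to B'$ and $B'\to T$ are $G$-fibrations of relative dimension less than $r$, so they are linked. Let $p,q\in Y_0$ be fixed points. Join their images by a chain of links in $B'_0$, and lift each link by Lemma \ref{lift}. The remaining gaps are between fixed points lying in one fiber of $Y\to B'$, and such points are linked. Hence $p$ and $q$ are linked in $Y_0$.

{\bf Case 2.} $B=T$.

The invariant Picard number of $Y^{(l)}$ over $T$ is one, so $D^{(l)}$ is a single orbit. It is connected and its components are disjoint, so it is irreducible. By adjunction it is klt log Fano, hence rationally connected (\cite{zhang}, \cite{hm}). Let $F_*$ be the corresponding component of $D$. By the theorem of Tian and Zong, all fixed points of $F_*$ are linked. It is therefore sufficient to prove the following claim.

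\emph{Let $F\ne F_*$ be a $G$-stable component of $D$, contracted by the step $\varphi:Y^{(k)}\to Y^{(k+1)}$. Then every fixed point $p\in F$ is linked in $F$ to a fixed point of a component which is still present on $Y^{(k+1)}$.}

Let $F^{(k)}$ be the transform of $F$, let $Z=\varphi(F^{(k)})$, and let $\Phi$ be a general fiber of $F^{(k)}\to Z$. The divisor $F^{(k)}$ is negative on the contracted ray, while the fiber over $0$ is trivial on it. So the sum $F'$ of the components in some other orbit is $\varphi$-ample. The intersection $F'\cap F^{(k)}$ is a disjoint union of normal strata. Hence $F'\cap\Phi$ is normal, and it is the support of an ample divisor on $\Phi$.

By adjunction, $\Phi$ with the different is a dlt log Fano pair, in which the components of $F'\cap\Phi$ have coefficient one. If $\dim\Phi\ge2$, then $F'\cap\Phi$ is connected, hence irreducible. If $\dim\Phi=1$, then the different has degree less than two, so $F'\cap\Phi$ is one point. In both cases $F'\cap\Phi$ is again dlt log Fano, by adjunction. Thus $\Phi$ and $F'\cap\Phi$ are rationally connected. Moreover exactly one component of $F'\cap F^{(k)}$ dominates $Z$. It is $G$-stable, and it corresponds to a stratum $W\subset F$ of $D$.

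If $Z$ is a point, then $F$ and $W$ are rationally connected. The claim follows from Lemma \ref{lift} and the theorem of Tian and Zong. Otherwise, take an equivariant resolution $Z^+$ of $Z$, a smooth equivariant modification $F^+$ of $F$ mapping to $Z^+$, and an equivariant resolution $W^+$ of the transform of $W$ on $F^+$. Then $F^+\to Z^+$ and $W^+\to Z^+$ are $G$-fibrations of relative dimension less than $r$. By Lemma \ref{lift}, the point $p$ lifts to a fixed point $p^+\in F^+$, and $W^+$ has a fixed point with the same image in $Z^+$. By assumption these two are linked in $F^+$. Projecting the links to $F$, we obtain the claim.
\end{proof}

\begin{say}\label{twist}
To pass to a base of higher dimension we use twisted arcs. For a $G$-variety $Y$, consider the $K$-variety $Y^{\rm tw}=(Y\times\Spec K_b)/G$. Let $K_*$ be the union of the fields $K_m$ with $m$ prime to $b$. Its value group is dense in $\bR$. A point of $Y^{\rm tw}(K_*)$ is an equivariant morphism $\Spec(K_*\otimes_KK_b)\to Y$. If it has a center, then the center is a fixed point.

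Let $Y$ be smooth and $p\in Y^G$. Choose local coordinates $x_i$ at $p$ such that $G$ acts on $x_i$ as on $\tau^{e_i}$. The functions $y_i=x_i/\tau^{e_i}$ identify the set of points of $Y^{\rm tw}$ with center $p$ with the open polydisc $\{v(y_i)>-e_i/b\}$. In particular, the $K$-points with center $p$ are Zariski dense.
\end{say}

\begin{lem}\label{base}
Assume that every $G$-fibration of relative dimension $r$ over a curve is linked. Then every $G$-fibration $f:Y\to S$ of relative dimension $r$ is linked.
\end{lem}

\begin{proof}
Fix $s\in S^G$. Let $S^\circ$ be the dense open set over which $f$ is smooth. Let $a$ be a $K_*$-point of $(S^\circ)^{\rm tw}$ with center $s$. By Proposition \ref{points} (i) it lifts to a $K_*$-point of $Y^{\rm tw}$, whose center is a fixed point of $Y_s$.

{\bf Step 1.} The centers of two such liftings are linked in $Y_s$.

The two liftings form a $K_m$-point of the twist of the smooth variety $Y\times_SY\times_SS^\circ$, for some $m$ prime to $b$. We approximate it by a point which is algebraic over $\bC(t)$ and has the same center. This gives a smooth $G$-curve $T$ with a fixed point $0$, and an equivariant map $T\to Y\times_SY$. The map sends $0$ to the pair of centers, and its generic point lies over $S^\circ$. An equivariant resolution of the main component of $Y\times_ST$ is a $G$-fibration over $T$ with two equivariant sections. Their values at $0$ are linked by assumption, and we project the links to $Y_s$.

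We denote by $\kappa(a)$ the class of linked fixed points so obtained.

{\bf Step 2.} Let $p_0,p_1\in Y_s$ be fixed points. Choose $K$-points $\alpha_0,\alpha_1$ of $Y^{\rm tw}$ over $S^\circ$ with these centers, and let $a_0,a_1$ be their images in $S^{\rm tw}$. In the polydisc of \ref{twist} over $s$, put
\[
a(\lambda)=a_0+\lambda(a_1-a_0).
\]
This is defined for $v(\lambda)\ge-2\delta$, for some $0<\delta<1/2$. It lies over $S^\circ$ for all but finitely many $\lambda$. Write $\kappa(\lambda)=\kappa(a(\lambda))$. Since $f^{\rm tw}$ is smooth at $\alpha_0$, it has a local section through $\alpha_0$. Hence there is $\sigma_0>0$ such that $\kappa(\lambda)$ is the class of $p_0$ whenever $v(\lambda)\ge\sigma_0$.

Let $\sigma\in[-\delta,\sigma_0]$. For a positive integer $M$, make the substitution $t\lambda=z^M$, and let $\eta^{(M)}$ be the point $\eta_{(\sigma+1)/M}$ of the $z$-line over $K$. Let $F$ be the union of the fields $\cH(\eta^{(M)})$, ordered by divisibility of $M$. If $\sigma$ is irrational, then $F$ is a field as in Proposition \ref{points} (iv). If $\sigma$ is rational, then $(\sigma+1)/M=1/d$ with $d\in\bZ$ for suitable $M$, because $\sigma+1>0$. In that case $\cH(\eta^{(M)})=\bC(w)((z))$ with $w=z^d/t$, and $F$ is obtained by adjoining all roots of $z$.

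So, by Proposition \ref{points} (iii) and (iv), there is $M=M_\sigma$ such that the fiber of $f^{\rm tw}$ over $\eta^{(M)}$ has a rational point. By \ref{line} (1), the map $z\mapsto a(z^M/t)$ lifts near $\eta^{(M)}$ to an analytic map $g$ to $Y^{\rm tw}$.

Over $K_b$, the map $g$ becomes an equivariant map to $Y\otimes K_b$, and we apply Lemma \ref{center} to it. If $\sigma$ is rational, the resulting morphism $c:\bP^1\to Y_s$ is equivariant. Here $G$ acts on the coordinate by a character, because the coordinate is the class of a monomial in $z$ and $\tau$. Composing $c$ with a positive power map gives a link with ends $c(0)$ and $c(\infty)$. Hence, for every $\sigma$, there is an open interval $J_\sigma\ni\sigma$ such that $\kappa$ is defined and constant on
\[
\{\lambda\in K_*\mid t\lambda\text{ is an }M_\sigma\text{-th power in }K_*,\ v(\lambda)\in J_\sigma\setminus\{\sigma\}\}.
\]

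{\bf Step 3.} Finitely many $J_\sigma$ cover $[-\delta,\sigma_0]$. Let $M$ be a common multiple of the corresponding $M_\sigma$. The values of the $M$-th powers in $K_*$ are dense in $\bR$, so the constants of Step 2 agree on overlapping intervals. Thus $\kappa(\lambda)$ is the class of $p_0$ whenever $t\lambda$ is an $M$-th power and $v(\lambda)\ge-\delta$ lies outside a finite set.

In the same way, after replacing $M$ by a multiple, $\kappa(\lambda)$ is the class of $p_1$ whenever $t(\lambda-1)$ is an $M$-th power and $v(\lambda-1)\ge-\delta$ lies outside a finite set. Choose $\lambda=z^M/t$ with $z\in K_*$, such that $-\delta<v(\lambda)<0$ and $v(\lambda)$ avoids both finite sets. Then $t(\lambda-1)=z^M(1-\lambda^{-1})$ is also an $M$-th power. Hence $p_0$ and $p_1$ are linked in $Y_s$.
\end{proof}

\begin{thm}\label{linked}
Every $G$-fibration is linked.
\end{thm}

\begin{proof}
This follows from Lemmas \ref{curve} and \ref{base}, by induction on the relative dimension.
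\end{proof}

\section{Filling the holes of an analytic curve}

\begin{say}\label{L}
Let $L$ be the completion of $K(\omega^{1/N}\mid N\ge1)$, where $\omega$ is a variable with $v(\omega)=\sqrt2$. Its residue field is $\bC$. Its value group is $\bZ+\bQ\sqrt2$, which is dense in $\bR$ and in which $1$ is not divisible by any prime. In this section $E$ denotes $K$ or $L$. In both cases $\Gamma_\bQ/\Gamma=\bQ/\bZ$, so $E(t^{1/e})$ is the only extension of $E$ of degree $e$.
\end{say}

\begin{defn}\label{property}
A smooth projective variety $X$ over $K$ has the \emph{lifting property} if there are a positive integer $e_0$ and a dense open set $X^1\subset X$ satisfying the following condition. Let $E'=E(t^{1/e})$ with $e_0\mid e$, and let $F=\cH(\eta_\rho)$ for a point $\eta_\rho\in\bP^1_{E'}$ with $\rho\notin\Gamma_\bQ$. Then every point of $X^1(F)$ is the image of an $F$-point under a smooth morphism
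\[
r:U\longrightarrow X_{E'(z)},
\]
where $U$ is an open subset of an affine space over $E'(z)$. The morphism $r$ may depend on the point.
\end{defn}

We will use the following two examples. In both, $X$ is geometrically unirational, and so is rationally connected.

\begin{exmp}\label{retract}
Let $X_{\overline K}$ be retract rational. This means that the identity of a dense open subset factors through an open subset of an affine space. Rational and stably rational varieties are of this kind. The factorization $X^1\to U\to X^1$ is defined over some $K_{e_0}$, and after shrinking we may take $X^1$ to be defined over $K$. The retraction is smooth along its section. Hence $X$ has the lifting property.
\end{exmp}

\begin{exmp}\label{quotient}
Let $X_{\overline K}$ be stably birational to $\bA^N/H$ for a finite group $H\subset\mathrm{GL}_N(\bC)$. Such a variety need not be retract rational \cite{sal}. After adding trivial summands to the representation, we find the following over some $K_{e_0}$: an open set $Z\subset\bA^N/H$ over which $H$ acts freely, and a smooth morphism $Z\to X$ with a section over a dense open set $X^1$.

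A point of $X^1(F)$ lifts to $Z(F)$, and so defines an $H$-torsor over $F$. The algebraic closure of $F$ is generated by the roots of $t$ and of $z$. Its Galois group over $F$ is the Galois group of the extension of $E'(z)$ generated by these roots. So the torsor is defined over $E'(z)$. The twist of $\bA^N$ by it is an affine space over $E'(z)$, by Hilbert's Theorem 90. This twist is \'etale over $Z$, and our point lifts to it. Hence $X$ has the lifting property.
\end{exmp}

\begin{say}\label{setting}
We fix the setting for a gluing lemma. Let $X^\circ$ be an affine variety over $E$ with an \'etale morphism $x:X^\circ\to\bA^n$. Let $V\subset\bP^1_E$ be an affinoid domain and $g:V\to X^\circ$ an analytic map. By Hensel's lemma, for small $u\in\cO(V)^n$ there is a unique map $g_u:V\to X^\circ$ close to $g$ with $x\circ g_u=x\circ g+u$.

Let $D_1,\dots,D_s\subset\bP^1_E$ be disjoint affinoid domains. Assume that each $D_j$ is a closed disc $\{v(z_j)\ge\rho_j\}$ over a finite extension $E_j$ of $E$, with $\rho_j\notin\Gamma_\bQ$. Let $\eta_j$ be its boundary point and $F_j=\cH(\eta_j)$. Assume that $V\cap D_j=\{\eta_j\}$. For each $j$, suppose we are given:
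\begin{enumerate}
\item a point $h_j\in F_j^{N_j}$, and an $F_j$-analytic map $r_j$ from a neighborhood of $h_j$ to $X^\circ(F_j)$, which is submersive at $h_j$ and satisfies $r_j(h_j)=g(\eta_j)$;
\item a submodule $\Lambda_j\subset F_j^{N_j}$ over the valuation ring of $E$, which contains a neighborhood of $0$ in $z_j\cO(D_j)^{N_j}$, and whose closure is a neighborhood of $0$ in $F_j^{N_j}$ containing $h_j$.
\end{enumerate}
\end{say}

\begin{lem}\label{glue}
In the setting of \ref{setting}, let $Z\subset V(E)$ be a finite set. Then there are an arbitrarily small $u\in\cO(V)^n$ vanishing on $Z$, and elements $h_j'\in\Lambda_j$ arbitrarily close to $h_j$, such that
\[
r_j(h'_j)=g_u(\eta_j)\qquad(j=1,\dots,s).
\]
\end{lem}

\begin{proof}
Let $J_j$ be the Jacobian matrix of $x\circ r_j$ at $h_j$. It has rank $n$. Let $I_Z\subset\cO(V)$ be the ideal of $Z$. Consider the bounded linear map of Banach spaces over $E$
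\[
\ell:\ I_Z^{\oplus n}\oplus\bigoplus_jz_j\cO(D_j)^{N_j}\longrightarrow\bigoplus_jF_j^n,\qquad
(u,(u_j))\mapsto\bigl(J_ju_j-u(\eta_j)\bigr)_j .
\]
Restrict each $u_j$ to $n$ coordinates for which the minor of $J_j$ is invertible. Then $\ell$ becomes the \v Cech differential of a vector bundle on $V\cup\bigcup_jD_j$, glued by these invertible submatrices. This union is an affinoid domain or is $\bP^1_E$, so $H^1$ of the bundle has finite dimension. Hence the image of $\ell$ has finite codimension, and it is therefore closed.

The $E$-span of $\Lambda=\bigoplus\Lambda_j$ is dense in $\bigoplus F_j^{N_j}$. So it contains a finite dimensional subspace $B$ such that $\ell$ becomes surjective when we add the summand $B$, mapped by the $J_j$. Small elements of $B$ lie in $\Lambda$. Now consider the equations
\[
x\bigl(r_j(h_j''+u_j+\beta_j)\bigr)-x(g(\eta_j))-u(\eta_j)=0\qquad(j=1,\dots,s)
\]
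in the unknowns $u$, $u_j$ and $\beta=(\beta_j)\in B$, with parameters $h_j''$. For $h''_j=h_j$ the origin is a solution, and the derivative there is the surjective map just constructed. By the open mapping theorem and Newton's iteration, the equations have a small solution for all $h_j''$ sufficiently close to $h_j$.

Choose $h_j''\in\Lambda_j$, and put $h_j'=h_j''+u_j+\beta_j\in\Lambda_j$. The points $r_j(h_j')$ and $g_u(\eta_j)$ are close to $g(\eta_j)$ and have the same image under the \'etale map $x$. So they are equal.
\end{proof}

\begin{prop}\label{fill}
Let $X$ have the lifting property. Let $W\subset\bP^1_E$ be a connected open set, $g:W\to X_E$ an analytic map, and $a,a'\in W(E)$. Then $g(a)$ and $g(a')$ are $R$-equivalent in $X(E)$.
\end{prop}

\begin{proof}
We may assume that $a=0$ and $a'=\infty$. Then $W$ contains the axis $\Sigma$. Choose an affine open set $X^\circ\subset X_E$ which contains $g(0)$ and $g(\infty)$ and is \'etale over $\bA^n$. The preimage of its complement consists of closed points of $\bP^1_E$ different from $0,\infty$. Removing them from $W$, we may assume that $g(W)\subset X^\circ$.

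{\bf Step 1.} We make the fields of definition of the holes large.

The complement of $W$ is compact. By \ref{line} (3) it lies on finitely many circles $v(z)=\sigma_i$, with $\sigma_i\in\Gamma_\bQ\subset\bQ+\bQ\sqrt2$. Choose an integer $k$ different from the rational part of every $\sigma_i$. Pull back $W$ and $g$ by $z\mapsto t^kz^M$. This map fixes $0$ and $\infty$ and preserves the axis. It replaces $\sigma_i$ by $(\sigma_i-k)/M$. For sufficiently divisible $M$, the order of each of these numbers in $\Gamma_\bQ/\Gamma$ is divisible by $e_0$.

By \ref{line} (3) and \ref{L}, the complement of $W$ now lies in finitely many disjoint open unit discs, over fields $E_j=E(t^{1/e_j})$ with $e_0\mid e_j$. We may assume that there is at least one such disc. By compactness, the complement lies in the slightly smaller discs $\{v(z_j)>\rho_j\}$, for some small positive $\rho_j\notin\Gamma_\bQ$. Let $V\subset W$ be the complement of these smaller discs, and put $D_j=\{v(z_j)\ge\rho_j\}$. Then $V$ is a connected affinoid domain, $V\cap D_j=\{\eta_j\}$, and $\bP^1_E=V\cup\bigcup D_j$.

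{\bf Step 2.} We may assume that $g(\eta_j)\in X^1$ for all $j$.

Take a third point $a''\in V(E)$. As $u$ runs over the small elements of $\cO(V)^n$ vanishing at $0$ and $\infty$, the point $g_u(a'')$ runs over a neighborhood in $X(E)$. Such a neighborhood is Zariski dense. So, after replacing $g$ by some $g_u$, the image $g(V)$ meets $X^1$. Then only finitely many closed points of $V$ are mapped outside $X^1$.

{\bf Step 3.} We fill the holes.

By the lifting property, there are smooth morphisms $r_j:U_j\to X$ over $E_j(z_j)$ and points $h_j\in U_j(F_j)\subset F_j^{N_j}$ with $r_j(h_j)=g(\eta_j)$. Let $M_j$ be the fraction field of $\cO(D_j)$. It contains $E_j(z_j)$ and is dense in $F_j$. Apply Lemma \ref{glue} with $\Lambda_j=M_j^{N_j}$ and $Z=\{0,\infty\}$.

We obtain points $r_j(h_j')\in X(M_j)$. Since $\cO(D_j)$ is a principal ideal domain and $X$ is projective, they extend to analytic maps $D_j\to X_E$. These agree with $g_u$ on $V\cap D_j$. So they glue with $g_u$ to an analytic map $\bP^1_E\to X_E$, which is algebraic by GAGA. Its values at $0$ and $\infty$ are $g(0)$ and $g(\infty)$.
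\end{proof}

\section{$R$-equivalence on a variety with the lifting property}

In this section $X$ is a smooth projective rationally connected variety over $K$ with the lifting property.

\begin{say}\label{model}
Let $\cX$ be a regular projective model of $X$ over $\bC[[t]]$ whose special fiber $\cX_0$ has simple normal crossing support. Let $b$ be a common multiple of the multiplicities of $\cX_0$. Put $\tau=t^{1/b}$ and $G=\mu_b$. Let $\cY$ be a projective $G$-equivariant resolution of $\cX\otimes\bC[[\tau]]$ (see \cite{tem}). A point of $X(K)$ defines an equivariant section of $\cY$. So its center on $\cY$ is a fixed point of the special fiber $\cY_0$.
\end{say}

\begin{lem}\label{chain}
Any two fixed points of $\cY_0$ are linked in $\cY_0$.
\end{lem}

\begin{proof}
By N\'eron desingularization, $\bC[[t]]$ is a filtered colimit of smooth $\bC[t]$-algebras $A$. Hence $\cY$, with its action, is the pull-back of a flat projective equivariant family
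\[
Y\longrightarrow S=\Spec A[\tau]/(\tau^b-t).
\]
The base $S$ is smooth. The closed point of $\Spec\bC[[\tau]]$ maps to a fixed point $s$, and $Y_s=\cY_0$.

The kernel of $\widehat\cO_{S,s}\to\bC[[\tau]]$ is generated by a regular sequence. By flatness, this is a regular sequence in the completed local rings of $Y$ at the closed points of $Y_s$, and the quotients are regular. So $Y$ is smooth along $Y_s$. One fiber of $Y\to S$ becomes $X_{K_b}$ after a field extension. Thus, after shrinking $S$ around $s$, the morphism $Y\to S$ is a $G$-fibration, and Theorem \ref{linked} applies.
\end{proof}

\begin{lem}\label{tube}
Two points of $X(L)$ with the same center on $\cX$ are $R$-equivalent.
\end{lem}

\begin{proof}
In the completed local ring at the center, a unit has roots of every order. So we can choose formal coordinates $y_0,\dots,y_n$ with $t=\prod_{i\in I}y_i^{m_i}$. The points of $X_L$ with this center form the open subspace
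\[
\Omega=\Bigl\{(y_0,\dots,y_n)\Bigm| v(y_i)>0\text{ for all }i,\ \prod_{i\in I}y_i^{m_i}=t\Bigr\}.
\]
Let $y,y'\in\Omega(L)$. The coordinates with $i\notin I$ can be moved along a disc. By Proposition \ref{fill} we may therefore assume that they are the same for $y$ and $y'$.

We have $\sum m_iv(y_i)=1$, so $\gcd(m_i)=1$ by \ref{L}. Hence $T=\{\prod_{i\in I}\lambda_i^{m_i}=1\}$ is a split torus. Let $\chi_1,\dots,\chi_d$ be a basis of its cocharacters, and write $y'=y\prod_j\chi_j(c_j)$ with $c_j\in L^*$. Since $v(L^*)$ is dense, for any $N$ we can write $c_j=c_{j1}\cdots c_{jN}$ with each $v(c_{jl})$ as close to $v(c_j)/N$ as we like. Multiply $y$ successively by
\[
\chi_1(c_{11}),\dots,\chi_d(c_{d1}),\ \chi_1(c_{12}),\dots,\chi_d(c_{dN}).
\]
For large $N$, the vectors $(v(y_i))_{i\in I}$ of the intermediate points stay near the segment joining those of $y$ and $y'$. So they are positive.

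A step from $y''$ to $y''\chi_j(c_{jl})$ is then realized by the map $z\mapsto y''\chi_j(z)$. This map sends an open annulus containing $1$ and $c_{jl}$ into $\Omega$. By Proposition \ref{fill}, each step preserves the $R$-equivalence class.
\end{proof}

\begin{lem}\label{annulus}
Let $c$ be a link in $\cY_0$, and let $x_0,x_\infty\in\cX_0$ be the images of its ends. Then there are $R$-equivalent points of $X(L)$ with centers $x_0$ and $x_\infty$.
\end{lem}

\begin{proof}
The link descends to a morphism $\bar c:\bP^1\to\cX_0$ in the coordinate $w=\xi^b$. Apply Lemma \ref{snc} to the corresponding point $x\in\cX_0(\bC(w))$. The group $G$ acts on the function $h$ of Lemma \ref{snc} (ii) as it acts on $\tau^{b/m}$. Since $c$ is equivariant, $c^*h=\xi^{b/m}\varphi$ with $\varphi\in\bC(w)^*$. Hence $\theta(x)=w\varphi^m$.

By Lemma \ref{snc} (i), the point $x$ is the center of a point of $X$ over $\bC(w)((z))$, where $t=wz^N$. As an extension of $K$, this field is $\cH(\eta_{1/N})$. By \ref{line} (1), we can approximate the point by an analytic map $g$ defined near $\eta_{1/N}$, without changing the center. By Lemma \ref{center}, the images of two thin annuli on the two sides of the circle $v(z)=1/N$ have centers $x_0$ and $x_\infty$.

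Extend the scalars to $L$. The two annuli lie in a connected open set on which $g$ is defined. Both contain $L$-points, because $v(L^*)$ is dense. We conclude by Proposition \ref{fill}.
\end{proof}

\begin{lem}\label{descent}
If $P,Q\in X(K)$ are $R$-equivalent over $L$, then they are $R$-equivalent over $K$.
\end{lem}

\begin{proof}
We use a theorem of Koll\'ar (\cite{k99}, \cite{k04}): over a large field, for example a complete valued field, two $R$-equivalent points of a smooth projective separably rationally connected variety lie on one very free rational curve. So the $K$-scheme of morphisms $\bP^1\to X$ with $0\mapsto P$ and $\infty\mapsto Q$ has a smooth $L$-point.

The field $L$ is the completion of the union of the henselian fields $\cO_{\eta_{\sqrt2/N}}$, where $z=\omega^{1/N}$. So this scheme has a point over one of them. Hence there are a closed annulus $A=\{\rho_1\le v(z)\le\rho_2\}$ over $K$, with irrational $\rho_1<\rho_2$, and an analytic map
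\[
\Phi:A\times\bP^1\longrightarrow X,\qquad\Phi(z,0)=P,\quad\Phi(z,\infty)=Q.
\]

Choose an affine open set $X^\circ\ni P,Q$ which is \'etale over $\bA^n$. Choose open immersions $r_P,r_Q$ of the open unit polydisc into $X^\circ$ with $r_P(0)=P$ and $r_Q(0)=Q$. Take a rational number $k/d\in(\rho_1,\rho_2)$ with $d>0$, and put
\[
g(z)=\Phi\bigl(z,(z^d/t^k)^N\bigr).
\]
For large $N$ we have $g(\eta_{\rho_2})=r_P(h_P)$ and $g(\eta_{\rho_1})=r_Q(h_Q)$, where $h_P$ and $h_Q$ are vectors whose entries have positive value. Only finitely many closed points of $A$ are mapped outside $X^\circ$. Let $V$ be obtained from $A$ by removing small open discs around them. Put $D_P=\{v(z)\ge\rho_2\}$ and $D_Q=\{v(z)\le\rho_1\}$.

Let $\Lambda_P$ be the set of $n$-tuples of meromorphic functions on $D_P$ which vanish at $0$ and have positive value at every point of $D_P\cap\Sigma$. We claim that its closure consists of all vectors in $\cH(\eta_{\rho_2})^n$ whose entries have positive value.

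Let $h$ be a Laurent polynomial with positive value at $\eta_{\rho_2}$. Choose a rational number $k'/d'>\rho_2$, with $d'>0$, such that $h$ has positive value at $\eta_\rho$ for $\rho_2\le\rho\le k'/d'$. Put $\zeta=z^{d'}/t^{k'}$ and
\[
h_l=h\,\frac{\zeta^l}{1+\zeta^l}.
\]
The second factor has value $0$ at $\eta_\rho$ for $\rho\le k'/d'$, and value $l(d'\rho-k')$ for $\rho\ge k'/d'$. So for large $l$ the function $h_l$ vanishes at $0$ and has positive value on $D_P\cap\Sigma$. Also $h_l\to h$ in $\cH(\eta_{\rho_2})$. This proves the claim. Define $\Lambda_Q$ in the same way, with $\infty$ in place of $0$.

Now Lemma \ref{glue} applies. It gives $g_u:V\to X$, $h'_P\in\Lambda_P$ and $h'_Q\in\Lambda_Q$, such that $r_P(h'_P)$ and $r_Q(h'_Q)$ agree with $g_u$ at the two boundary points. The map $r_P\circ h'_P$ is analytic on a neighborhood of $D_P\cap\Sigma$ in $D_P$, and similarly for $Q$. The three maps glue to an analytic map from a neighborhood of $\Sigma$ in $\bP^1_K$ to $X$. It sends $0$ to $P$ and $\infty$ to $Q$. We conclude by Proposition \ref{fill} for $E=K$.
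\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth projective rationally connected variety over $K=\bC((t))$ with the lifting property. Then $X(K)/R$ consists of one element.
\end{thm}

\begin{proof}
The set $X(K)$ is not empty, by Proposition \ref{points} (i). Let $P,Q\in X(K)$. By Lemma \ref{chain}, their centers on $\cY$ are joined by a chain of links. Let $x_0,\dots,x_l\in\cX_0$ be the images of the successive ends. Then $x_0$ and $x_l$ are the centers of $P$ and $Q$ on $\cX$.

By Lemma \ref{tube}, the points of $X(L)$ with center $x_i$ lie in one $R$-equivalence class. By Lemma \ref{annulus}, this class is the same for $x_i$ and $x_{i+1}$. Hence $P$ and $Q$ are $R$-equivalent over $L$. By Lemma \ref{descent} they are $R$-equivalent over $K$.
\end{proof}

By Examples \ref{retract} and \ref{quotient}, we obtain the result announced in the introduction.

\begin{cor}\label{final}
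Let $X$ be a smooth projective variety over $K=\bC((t))$. Assume that $X_{\overline K}$ is retract rational (for example, rational), or that it is stably birational to $\bA^N/H$ for a finite linear group $H$. Then $X$ has a $K$-point, and any two of its $K$-points are $R$-equivalent.
\end{cor}

\end{document}
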